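# Exceptional Points of Kerr Black Holes and their Accumulation at Extremality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quasinormal spectrum of a massive scalar field on a Kerr black hole has infinite cascades of exceptional points in every angular sector $\ell\ge m\ge1$. Such cascades were found numerically in two sectors by Cavalcante, Richartz and Carneiro da Cunha, who predicted them for all $m\ge 1$. A monodromy identity shows that a cascade appears whenever a mode of the extremal black hole crosses the branch cut issuing from the superradiant frequency. A WKB analysis then gives infinitely many crossings in each sector. We compute the asymptotics of the cascades, and show that loops of real parameters act transitively on arbitrarily large sets of modes.

*Key words:* Kerr black hole; quasinormal modes; exceptional points; confluent Heun equation; WKB method

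## 1 Introduction

This paper concerns the multiplicities of the quasinormal frequencies of the Klein–Gordon equation on a Kerr black hole. These frequencies solve a non-self-adjoint problem, so two of them may coalesce as the spin $a$ and the field mass $\mu$ vary. A real pair $(a,\mu)$ at which this happens is called an *exceptional point*. There the radial Green's function has a multiple pole, and the ringdown is no longer a sum of pure exponentials.

Cavalcante, Richartz and Carneiro da Cunha [2] found an exceptional point numerically in the sector $\ell=m=1$, and it was confirmed in [19]. Related avoided crossings were studied by Motohashi [16]. In [3] the authors of [2] gave evidence for infinite cascades of exceptional points in the sectors $(1,1)$ and $(2,2)$, and traced them to a single mode entering the spectrum of the extremal black hole. They called the resulting mixing of overtones *adiabatic ergodicity*, and predicted both phenomena for all $m\ge1$. Similar cascades have since been computed for charged black holes [4, 20].

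This evidence is numerical, and to our knowledge not even one exceptional point of Kerr had been proved to exist. We prove the existence of cascades in all sectors with $m\geq1$, together with a local form of adiabatic ergodicity. We first fix definitions and recall the picture near extremality.

### 1.1 Quasinormal frequencies

The black hole has mass $1$ and spin $0<a\le1$, and $\ell\ge m\ge 1$ are fixed integers. Put
$$
\delta=\sqrt{1-a^2},\qquad r_\pm=1\pm\delta,\qquad \Omega=\frac a{2r_+},\qquad \kappa=\frac{\delta}{2r_+}.
$$
We use $a$ and the surface gravity $\kappa$ interchangeably as parameters. Separation of variables gives
$$
-\frac{(\sin\vartheta\,S')'}{\sin\vartheta}+\frac{m^2}{\sin^2\vartheta}S+\gamma^2\cos^2\vartheta\,S=AS,\qquad \gamma^2=a^2(\mu^2-\omega^2),\tag{1.1}
$$
$$
(\Delta R')'+\Big(\frac{K^2}{\Delta}-U\Big)R=0,\tag{1.2}
$$
where
$$
\Delta=(r-r_+)(r-r_-),\quad K=\omega(r^2+a^2)-am,\quad U=\mu^2r^2+A+a^2\omega^2-2am\omega .
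$$
We take $A=A_{\ell m}(\gamma^2)$, the eigenvalue of (1.1) equal to $\ell(\ell+1)$ at $\gamma=0$. It is holomorphic near the half-line $\gamma^2\ge0$, and at infinity in a sector around it (Lemma A.1). We only use this branch.

Let $\operatorname{Re}\omega>0>\operatorname{Im}\omega$, and let $p=\sqrt{\omega^2-\mu^2}$ lie in the fourth quadrant. The boundary conditions are the usual ones [14].

- The *outgoing* solution is $R_{\rm out}\sim e^{ipr}r^{i(2\omega^2-\mu^2)/p-1}$. It is the solution which decays along the ray $\arg r=\frac\pi2-\arg p$, continued to $r>r_+$ through the upper half-plane. It depends holomorphically on the parameters [17, Chapter 7].
- For $a<1$, a solution is *ingoing* if it equals $\exp(-i\int K/\Delta)\,f$ with $f$ holomorphic at $r_+$.

We call $\omega$ a *quasinormal frequency* if $R_{\rm out}$ is ingoing. In all cases below, the ingoing solutions are the multiples of one nonzero solution $R_{\rm in}$ which is holomorphic in $\omega$. The *multiplicity* of $\omega$ is its order as a zero of the Wronskian of $R_{\rm in}$ and $R_{\rm out}$.

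### 1.2 Damped and zero-damped modes

As $a\to1$, the spectrum is known from matched asymptotics and numerics to split into two families [6, 18]. *Damped* modes converge to isolated frequencies of the extremal black hole. *Zero-damped* modes form a ladder of spacing $\kappa$, which condenses on the half-line $\operatorname{Re}\omega=m/2$, $\operatorname{Im}\omega<0$. This half-line is a branch cut of the extremal problem. Rigorous results on such ladders in spherical symmetry are given in [11]. Our proofs do not rely on this description.

### 1.3 Outline and main results

Our first theorem establishes the cascades.

**Theorem 1.1.** *Let $\ell\ge m\ge1$. There are arbitrarily large masses $\mu_*$, each with a number $s_*>0$, which have the following property. For every sufficiently large integer $n$, there are $a_n\in(0,1)$ and $\mu_n>0$ at which the sector $(\ell,m)$ has a quasinormal frequency $\omega_n$ of multiplicity exactly two. As $n\to\infty$,*
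$$
\mu_n\to\mu_*,\qquad 1-a_n\sim\frac{2s_*^2}{n^2},\qquad
\omega_n=m\Omega_n-in\kappa_n+\frac{\kappa_n}{2\pi}\log n+O(\kappa_n),
$$
*where $\Omega_n,\kappa_n$ correspond to $a_n$. In particular $\omega_n\to\omega_*:=\frac m2-is_*$.*

The second describes the mixing of modes near a cascade.

**Theorem 1.2.** *For each of these pairs $(\mu_*,s_*)$ there are $\rho>0$ and masses $\mu^+,\mu^-$, on opposite sides of $\mu_*$, such that the following holds for all $a<1$ close enough to $1$.*

1. *At $(a,\mu^+)$ there is a simple quasinormal frequency $\omega_D(a)$, whose limit as $a\to1$ has real part greater than $m/2$.*
2. *At $(a,\mu^-)$ the disc $|\omega-\omega_*|<\rho$ contains at least $\rho/\kappa-1$ quasinormal frequencies, all simple.*
3. *Each of them is carried to $\omega_D(a)$ by some path of real subextremal parameters, along which it remains a simple quasinormal frequency.*

*Hence any frequency in this disc is carried to any other by a closed loop of real parameters.*

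In Section 2 we rewrite the quasinormal condition in a form that survives the extremal limit, and define a *crossing* of the cut. In Section 3 we show that every crossing produces the conclusions of both theorems. In Section 4 we construct crossings of arbitrarily large mass in every sector. Two technical parts are deferred to the appendices.

**Remark 1.3.** The symmetry $(m,\omega)\mapsto(-m,-\bar\omega)$ gives the same results for $m\le-1$.

**Remark 1.4.** Our cascades lie at large $\mu_*$. We do not certify the particular cascades computed in [3] at $\mu_*\approx0.16189$ and $\mu_*\approx1.114$. Theorem 3.1 reduces each of them to one crossing in the extremal problem, which is what [3] observes numerically. The law $1-a_n\asymp n^{-2}$ was noted heuristically for charged black holes in [20].

## 2 The quasinormal condition near extremality

At $a=1$ the two horizons merge into an irregular singular point. We follow the solution which is regular at the *inner* horizon and recover the ingoing one by monodromy. Relating monodromy to Stokes data in this way is a familiar idea in confluence theory [8, 13]. For monodromy methods in black hole problems see [1, 15].

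Fix $\mu_*,s_*>0$ such that $A_{\ell m}$ is holomorphic near $\mu_*^2-\omega_*^2$, where $\omega_*=\frac m2-is_*$. In this section $(a,\omega,\mu)$ is close to $(1,\omega_*,\mu_*)$, with $a\le1$.

### 2.1 The solution regular at the inner horizon

The substitution $R=\exp(-i\int K/\Delta)f$ turns (1.2) into
$$
(\Delta f')'-2iKf'-Vf=0,\qquad V=U+iK'.\tag{2.1}
$$
For $a<1$, the exponents at $r_-$ are $0$ and $-iK(r_-)/\delta$, and the latter has negative real part. The exponents at $r_+$ are $0$ and
$$
\theta=\frac{i(\omega-m\Omega)}{\kappa}.
$$

**Lemma 2.1.** *Equation (2.1) has a unique solution $f$ on $[\frac12,r_-)$ with $f(r)\to1$ as $r\to r_-$. For $a<1$ it is holomorphic at $r_-$. The data $f(\frac12)$, $f'(\frac12)$ are holomorphic in $(\omega,\mu)$, and jointly continuous in $(a,\omega,\mu)$ up to $a=1$.*

*Proof.* Put $\varpi(r)=\exp(-2i\int_{1/2}^rK/\Delta)$, so that (2.1) reads $(\Delta\varpi f')'=\varpi Vf$. On $[\frac12,r_-)$ the function $\Delta$ is positive and decreasing, and $\operatorname{Im}K\le-c<0$. Since $|\varpi|'=2\operatorname{Im}K\,|\varpi|/\Delta$, we obtain
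$$
\int_r^{r_-}|\varpi|\le\frac{\Delta(r)|\varpi(r)|}{2c}.
$$
The integral operator in the equation
$$
f(r)=1+\int_r^{r_-}\frac{1}{\Delta(r')\varpi(r')}\int_{r'}^{r_-}\varpi Vf\,dr''\,dr'
$$
is therefore bounded by $C\int_r^{r_-}\sup_{[r',r_-]}|f|\,dr'$, with $C$ independent of the parameters. Its Neumann series converges uniformly. The sum is holomorphic in $(\omega,\mu)$ and has a uniform Lipschitz bound in $r$.

Solutions independent of $f$ are unbounded at $r_-$. For $a<1$ this follows from the exponents, which also show that $f$ is holomorphic at $r_-$. For $a=1$ such solutions grow like $1/\varpi$. Hence $f$ is unique.

By the Lipschitz bound, along any convergent sequence of parameters a subsequence of the $f$'s converges to a solution of the limiting equation with endpoint value $1$. Uniqueness then gives continuity. ∎

Let $f_+$ and $f_-$ be the continuations of $f$ to $r=\frac32$ along the upper and lower halves of the circle $|r-1|=\frac12$. Put
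$$
R_\pm=\exp\Big(-i\int_{3/2}^rK/\Delta\Big)f_\pm,\qquad F_\pm=\Delta\,(R_\pm R_{\rm out}'-R_\pm'R_{\rm out}).
$$
The circle stays away from the singular points. Thus $F_\pm$ are holomorphic in $(\omega,\mu)$ and continuous up to $a=1$.

### 2.2 Crossings

**Proposition 2.2.** *Suppose that $F_-=0$ and $F_+\ne0$ at $(1,\omega_*,\mu_*)$. Near this point, for $a<1$, the quasinormal frequencies are, with their multiplicities, the solutions of*
$$
\frac{F_-}{F_+}=e^{-2\pi(\omega-m\Omega)/\kappa}.\tag{2.2}
$$

*Proof.* The solutions $f_\pm$ are nonzero. By the hypothesis they are independent at $(1,\omega_*,\mu_*)$, and hence nearby.

Let $a<1$. The only singularity of $f$ inside the circle is $r_+$. If $\theta\notin\mathbb Z$, write $f=g_0+(r_+-r)^\theta g_1$ with $g_0,g_1$ holomorphic at $r_+$. Then $f_\pm=g_0+e^{\mp i\pi\theta}(r-r_+)^\theta g_1$, so
$$
f_--e^{2\pi i\theta}f_+=(1-e^{2\pi i\theta})g_0
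$$
is holomorphic at $r_+$. By continuity in $\omega$ and Cauchy's formula, the left-hand side is holomorphic at $r_+$ for integer $\theta$ as well.

This combination is nonzero, by independence. On the other hand $f_+$ is not holomorphic at $r_+$, since otherwise $f_+=f_-$. So the ingoing solutions are exactly the multiples of $R_--e^{2\pi i\theta}R_+$. Its Wronskian with $R_{\rm out}$ is proportional to $F_--e^{2\pi i\theta}F_+$. ∎

As $\kappa\to0$, the right-hand side of (2.2) tends to $0$ on the right of the cut and to $\infty$ on its left. A zero of $F_-$ thus represents a damped mode when it lies on the right.

**Definition 2.3.** The pair $(\mu_*,s_*)$ is a *crossing* if the following holds at $a=1$.

1. $F_-(\cdot,\mu_*)$ has a simple zero at $\omega_*$, and $F_+(\omega_*,\mu_*)\ne0$.
2. For the analytic continuation $\omega_0(\mu)$ of this zero, $\operatorname{Re}\omega_0(\mu)-m/2$ changes sign at $\mu_*$.

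## 3 Crossings and cascades

This section is devoted to the following result.

**Theorem 3.1.** *The conclusions of Theorems 1.1 and 1.2 hold at every crossing $(\mu_*,s_*)$.*

Choose $0<\rho<\frac14\min(s_*,m/2)$ so small that, for $|\omega-\omega_*|\le4\rho$ and $(\kappa,\mu)$ near $(0,\mu_*)$, Proposition 2.2 applies and
$$
F_-/F_+=(\omega-\omega_0)\,e^{H(\omega)}.
$$
Here $\omega_0=\omega_0(\kappa,\mu)$ and $H$ are continuous in the parameters, and $H$ is holomorphic in $\omega$ with $H,H'$ bounded.

Next choose a closed interval $\mathcal M$ around $\mu_*$, with endpoints $\mu^\pm$, and a number $\eta>0$. We can arrange that $\mu_*$ is the only zero of $\operatorname{Re}\omega_0(0,\mu)-m/2$ in $\mathcal M$, and that for all small $\kappa$
$$
|\omega_0-\omega_*|+|m\Omega-\tfrac m2|\le\frac{\rho}{10}\ \text{ on }\mathcal M,\qquad \pm(\operatorname{Re}\omega_0-m\Omega)\ge\eta\ \text{ at }\mu=\mu^\pm.\tag{3.1}
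$$
With $\Lambda=2\pi/\kappa$ and $y=\omega-\omega_0$, equation (2.2) becomes
$$
\Psi(y):=y\,e^{H(\omega_0+y)+\Lambda(\omega_0+y-m\Omega)}=1,\qquad |y|\le3\rho.\tag{3.2}
$$
This is a perturbation of the equation defining the Lambert function [5], and the exceptional points correspond to its branch point. We work in the parameter rectangles
$$
\Pi_n=\Big\{(\kappa,\mu):\ \frac{s_*}{2n}\le\kappa\le\frac{2s_*}n,\ \mu\in\mathcal M\Big\},\qquad n\gg1 .
$$

### 3.1 Double frequencies

The critical points of $\Psi$ solve $1+y(\Lambda+H')=0$. By Rouché's theorem there is exactly one, $y_c$, in $|y|<2/\Lambda$, counted with multiplicity. It is continuous in the parameters, and $y_c=-\Lambda^{-1}(1+O(\kappa))$. Hence $\Psi(y_c)$ has a continuous logarithm
$$
\mathcal V=\Lambda(\omega_0-m\Omega)-\log\Lambda+O(1).
$$

By (3.1), $\operatorname{Re}\mathcal V$ is positive on the side $\mu=\mu^+$ of $\Pi_n$ and negative on the side $\mu=\mu^-$. Moreover
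$$
\operatorname{Im}\mathcal V+2\pi n=2\pi\big(n-|\operatorname{Im}\omega_0|/\kappa\big)+O(1)
$$
is negative on the side $\kappa=s_*/(2n)$ and positive on the side $\kappa=2s_*/n$. The Poincaré–Miranda theorem gives a point $(\kappa_n,\mu_n)\in\Pi_n$ with $\mathcal V=-2\pi in$.

At this point $\Psi(y_c)=1$, $\Psi'(y_c)=0$ and $\Psi''(y_c)\ne0$. So $\omega_n=\omega_0+y_c$ is a quasinormal frequency of multiplicity exactly two.

Since $\log\Lambda=\log n+O(1)$, the equation $\mathcal V=-2\pi in$ is the stated formula for $\omega_n$. Its real part shows that $\operatorname{Re}\omega_0(\kappa_n,\mu_n)\to m/2$, so $\mu_n\to\mu_*$. Its imaginary part then gives $n\kappa_n\to s_*$. Finally $1-a\sim2\kappa^2$. This proves the conclusion of Theorem 1.1.

### 3.2 Continuation of the modes

On the half-disc $\mathbb D=\{\operatorname{Re}y>0,\ |y|<3\rho\}$ consider
$$
L(y)=\log y+H(\omega_0+y)+\Lambda(\omega_0+y-m\Omega).
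$$
For small $\kappa$ we have $\operatorname{Re}L'>0$, so $L$ is injective on this convex domain. Every root of (3.2) in $\mathbb D$ is therefore simple and satisfies $L=-2\pi in$ for some integer $n$, its *label*. There is at most one root with a given label, and it persists under small changes of the parameters. The argument has three steps.

*Step 1: the side $\mu=\mu^-$.* Taking absolute values in (3.2) gives
$$
|y|e^{\operatorname{Re}H}=e^{-\Lambda(\operatorname{Re}\omega-m\Omega)}.
$$
The left-hand side is bounded, so $\operatorname{Re}\omega-m\Omega\ge-C\kappa$. By (3.1), $\operatorname{Re}y\ge\eta/2$, and so the left-hand side is also bounded below. Thus every root with $|y|<3\rho$ has a label $n$ and satisfies
$$
\omega=m\Omega-in\kappa+O(\kappa).\tag{3.3}
$$
Let $\mathcal K_n=\{\kappa:|n\kappa-s_*|\le3\rho/2\}$. For $\kappa\in\mathcal K_n$, a root with label $n$ has $|y|\le2\rho$ and $\operatorname{Re}y\ge\eta/2$. It therefore exists either for all $\kappa\in\mathcal K_n$ or for none.

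*Step 2: the side $\mu=\mu^+$.* Write (3.2) as $y=\exp(-H-\Lambda(\omega_0+y-m\Omega))$. On $|y|\le\eta/2$ the right-hand side is $O(e^{-\Lambda\eta/2})$. By Rouché's theorem this disc contains exactly one root $y_D$. It is simple and continuous in $\kappa$, and
$$
y_D=e^{\xi}(1+o(1)),\qquad \xi:=-H(\omega_0)-\Lambda(\omega_0-m\Omega).
$$
The frequency $\omega_D=\omega_0+y_D$ satisfies part 1 of Theorem 1.2.

*Step 3: from one side to the other.* The function $\operatorname{Im}\xi-2\pi n$ has opposite signs on the two sides of $\Pi_n$ where $\kappa$ is constant. By planar separation, the other two sides are joined in $\Pi_n$ by a path on which
$$
|\operatorname{Im}\xi-2\pi n|<\pi/4 .
$$
At its end on $\mu=\mu^+$, the root $y_D$ lies in $\mathbb D$ and has label $n$. Along the path, the root with label $n$ solves
$$
\log y+\Lambda y+H(\omega_0+y)-H(\omega_0)=\xi-2\pi in .
$$
It cannot reach the boundary of $\mathbb D$, for the following reasons.

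- As $y\to0$, the real part of the left-hand side tends to $-\infty$.
- On $\operatorname{Re}y=0$, its imaginary part has modulus at least $\pi/2$.
- On $|y|=3\rho$, its modulus is at least $3\rho\Lambda-O(1)$, while the right-hand side has modulus at most $\rho\Lambda/10+O(1)$.

The root thus continues to the end of the path on $\mu=\mu^-$. There $n\kappa=|\operatorname{Im}\omega_0|+O(\kappa)$, so $\kappa\in\mathcal K_n$. By Step 1, the root with label $n$ exists at $\mu^-$ for every $\kappa\in\mathcal K_n$, and it is connected to $\omega_D$.

Now fix a small $\kappa$ and $\mu=\mu^-$. By (3.3), any quasinormal frequency in $|\omega-\omega_*|<\rho$ has a large label $n$ with $\kappa\in\mathcal K_n$. Conversely, every $n$ with $|n\kappa-s_*|\le\rho/2$ gives a frequency in this disc. Parts 2 and 3 of Theorem 1.2 follow, and Theorem 3.1 is proved. ∎

## 4 Asymptotic analysis of the extremal equation

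It remains to produce crossings. Together with Theorem 3.1, the next result implies Theorems 1.1 and 1.2.

**Theorem 4.1.** *For all $\ell\ge m\ge1$ there are crossings with $\mu_*$ arbitrarily large.*

We let the damping and the mass grow in proportion. In Section 4.1 we compute the Wronskians between recessive solutions. In Section 4.2 we express $F_\pm$ exactly through three cross-ratios, and in Section 4.3 we locate the crossings. Cross-ratios of recessive solutions are a standard device of WKB theory [10]. Other WKB regimes of the Kerr equation are studied in [9, 12].

### 4.1 WKB asymptotics of the Wronskians

Set $a=1$, $x=r-1$, $s=i\omega$ and $\psi=xR$. The cut becomes $\operatorname{Im}s=m/2$, and (1.2) becomes $\psi''=Q\psi$, with
$$
x^4Q=s^2P_0+\mu^2r^2x^2-4imsr+Ax^2-m^2,\qquad P_0=r^4+r^2+2r .
$$
We write
$$
s=h+\zeta,\qquad \mu=h\sqrt t,\qquad \tau=\sqrt{1+t},
$$
where $h\to+\infty$, $t$ lies in a compact interval $[t_1,t_2]\subset(0,\infty)$, and $\zeta$ lies in a small disc centred at $im/2$. All estimates are uniform in $t$ and $\zeta$.

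By Lemma A.1, $A=qh\tau+O(1)$ with $q=2(\ell-m)+1$. Hence
$$
x^4Q=h^2P+hP_1+P_2,\qquad P=P_0+tr^2x^2,\qquad P_1=2\zeta P_0-4imr+q\tau x^2,\tag{4.1}
$$
where $P_2$ is a polynomial of degree at most $4$ with bounded coefficients.

The cubic $P/r=r^3+r+2+tr(r-1)^2$ is positive for $r\ge0$. It has derivative at least $1$ for $r\le0$, and equals $-4t$ at $r=-1$. So the real zeros of $P$ are $0$ and a point $r_0\in(-1,0)$, and
$$
-P\ge|r|(r-r_0)\quad\text{on }[r_0,0].\tag{4.2}
$$
The roots of the cubic have sum $2t/(1+t)$, so the two non-real zeros of $P$ have positive real part.

Take $\sqrt P>0$ on $\mathbb R\setminus[r_0,0]$ and put
$$
\varphi=\Big(h\sqrt P+\frac{P_1}{2\sqrt P}\Big)\frac{dr}{x^2},\qquad
\mathcal J=\int_{r_0}^0\Big(h\sqrt{-P}-\frac{P_1}{2\sqrt{-P}}\Big)\frac{dr}{x^2}.
$$
The residue of $\varphi$ at $r=1$ is $2s$. The coefficient of $dr/x$ at infinity is
$$
\chi=h\chi_0+\zeta\chi_1,\qquad \chi_0=\tau+\tau^{-1},\qquad \chi_1=(2+3t)\tau^{-3}.
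$$
Let $N_\pm=\int_0^2\varphi$, taken along the real axis with a small detour above or below $r=1$. Let $B_\pm=\int_2^{r_0}\varphi$, taken out along the real axis, over a large upper or lower semicircle, and back along the real axis. Then
$$
N_\pm=N\mp2\pi is,\qquad B_\pm=B\pm\pi i\chi,
$$
where $N$ and $B$ are finite-part integrals over the real line. We put $\mathcal I=N+B$. By (4.1),
$$
\mathcal I=hI+\zeta I_1+I_2,\qquad \mathcal J=hJ+\zeta J_1+J_2,
$$
where the coefficients are continuous functions of $t$, and $I,I_1,J,J_1$ are real.

**Lemma 4.2.**

1. *$I(t)<0$ for small $t>0$, and $I(t)\to+\infty$ as $t\to\infty$.*
2. *$0<J\le J_1\le\pi/2$.*
3. *$\operatorname{Im}\mathcal J<0$ when $\zeta=im/2$.*

The proof is in Appendix B. From now on we fix $t_1<t_2$ with $I(t_1)<0<I(t_2)$.

Let $u,w$ be the solutions on $\operatorname{Re}r<1$ which decay as $r\to1^-$ and $r\to-\infty$, respectively. Let $v,z$ be the solutions on $(1,\infty)$ which decay as $r\to1^+$ and $r\to+\infty$. Denote by $u_\pm,w_\pm$ the continuations to $(1,\infty)$ through the upper or lower half-plane, and by $z^\pm$ the corresponding continuations of $z$ to $\operatorname{Re}r<1$. We write $[\cdot,\cdot]$ for the Wronskian.

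Then $xR_\pm$ and $xR_{\rm out}$ are multiples of $u_\pm$ and $w_+$. So, up to nonvanishing factors,
$$
F_+=[u_+,w_+]=[u,w],\qquad F_-=[u_-,w_+].
$$
The symbol $\doteq$ denotes equality up to a power of $i$ and a factor $1+O(h^{-1})$.

**Lemma 4.3.** *The four solutions can be normalised so that*
$$
b:=[v,z]\doteq1,\qquad \alpha_\pm:=[u_\pm,v]\doteq e^{-N_\pm},\qquad \beta_\pm:=[w_\pm,z]\doteq e^{-B_\pm},
$$
$$
d_\pm:=[u_\pm,z]\doteq e^{-B_\pm\pm i\mathcal J},\qquad \sigma:=[z^+,z^-]\doteq e^{-B_+-B_-}.
$$

This is also proved in Appendix B.

### 4.2 Three cross-ratios

For large $h$ none of the Wronskians in Lemma 4.3 vanishes. We define
$$
X=\frac{\alpha_+d_-}{\alpha_-d_+},\qquad Y=\frac{d_-\beta_+}{d_+\beta_-},\qquad Z=-\frac{b\,d_-\beta_-}{\sigma\alpha_-\beta_+}.
$$
These do not depend on the normalisations, so they are holomorphic in $(s,\mu)$. By Lemma 4.3,
$$
X\doteq e^{4\pi is+2\pi i\chi-2i\mathcal J},\qquad Y\doteq e^{-2i\mathcal J},\qquad Z\doteq e^{\mathcal I+2\pi is+3\pi i\chi-i\mathcal J}.\tag{4.3}
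$$
At $\zeta=im/2$, Lemma 4.2(3) shows that the first two exponentials have modulus less than $e^{-2\pi m}$ and $1$, respectively. After shrinking the disc of values of $\zeta$, we have for large $h$
$$
|X|<\tfrac1{100},\qquad |Y|\le1-c\quad\text{for some }c>0.\tag{4.4}
$$

**Proposition 4.4.** *For large $h$ we have $F_+\ne0$, and $F_-$ is a nonvanishing multiple of $1-G$, where*
$$
G=Z\,\frac{1-Y}{1-X}.
$$
*On the cut $s=h+im/2$, a continuous branch of $\log G$ satisfies*
$$
\log G=h\big(I(t)+i\Theta(t)\big)+O(1),\qquad \Theta=2\pi+3\pi\chi_0-J>0,\tag{4.5}
$$
$$
\operatorname{Im}\partial_s\log G\ge2,\tag{4.6}
$$
*where the derivative is taken at fixed $\mu$.*

*Proof.* Any four solutions satisfy the Plücker identity $[1,2][3,4]-[1,3][2,4]+[1,4][2,3]=0$. For $(u,w,z^+,z^-)$ it gives
$$
\sigma F_+=d_+\beta_-(1-Y),
$$
so $F_+\neq0$ by (4.4). For $(u_\pm,w_+,v,z)$ it gives $bF_\pm=\alpha_\pm\beta_+-d_\pm[w_+,v]$. Eliminating $[w_+,v]$, we obtain
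$$
bF_-=\alpha_-\beta_+(1-X)+\frac{d_-}{d_+}\,bF_+=\alpha_-\beta_+(1-X)(1-G).
$$

Formula (4.5) follows from (4.3) and (4.4), and $\Theta>0$ by Lemma 4.2(2).

By Cauchy's estimate in $\zeta$, the logarithms of the relations (4.3) may be differentiated, with error $O(h^{-1})$. Therefore
$$
\operatorname{Im}\partial_s\log G=2\pi+3\pi\chi_1-J_1+2J_1\operatorname{Re}\frac Y{1-Y}+(4\pi+2\pi\chi_1-2J_1)\operatorname{Re}\frac X{1-X}+O(h^{-1}).
$$
Now $\operatorname{Re}\frac{Y}{1-Y}>-\frac12$, $\big|\frac X{1-X}\big|<\frac1{99}$, $\chi_1>0$ and $0<J_1\le\frac\pi2$. The right-hand side is thus at least $\pi-\frac{4\pi}{99}-O(h^{-1})$. ∎

### 4.3 Proof of Theorem 4.1

Regard $\log G$ on the cut as a real-analytic function of $(h,\mu)$, defined for large $\mu$ and
$$
\mu/\sqrt{t_2}\le h\le\mu/\sqrt{t_1}.
$$
By (4.6), $\operatorname{Im}\log G$ is strictly increasing in $h$. Let $\Theta_j(\mu)$ be its value at $h=\mu/\sqrt{t_j}$. Then $\Theta_2<\Theta_1$, and both tend to $+\infty$ by (4.5).

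Let $k$ be a large integer. Let $\mu''$ be the least solution of $\Theta_2(\mu)=2\pi k$, and let $\mu'$ be the greatest solution of $\Theta_1(\mu)=2\pi k$ below $\mu''$. Both tend to infinity with $k$. On $[\mu',\mu'']$ we have $\Theta_2\le2\pi k\le\Theta_1$. Hence $\operatorname{Im}\log G=2\pi k$ has a unique solution $h=h_k(\mu)$ there, and it is real-analytic.

Let $g(\mu)$ be the value of $\log|G|$ on this curve. The curve starts at $t=t_1$ and ends at $t=t_2$, so (4.5) gives $g(\mu')<0<g(\mu'')$. Being real-analytic, $g$ changes sign at some $\mu_*\in(\mu',\mu'')$. Put $s_*=h_k(\mu_*)$.

At $(s,\mu)=(s_*+im/2,\mu_*)$ we have $G=1$. By Proposition 4.4, this is a simple zero of $F_-$ at which $F_+\ne0$. Let $D$ be the value of $\partial_s\log G$ there. The continuation $s_0(\mu)$ of the zero satisfies
$$
s_0(\mu)-h_k(\mu)-\frac{im}2=-\frac{g(\mu)}{D}\,(1+o(1)),\qquad\mu\to\mu_*.
$$
By (4.6), $\operatorname{Im}(-1/D)>0$. So $\operatorname{Re}\omega_0(\mu)-m/2=\operatorname{Im}s_0(\mu)-m/2$ has the sign of $g(\mu)$ near $\mu_*$, and $(\mu_*,s_*)$ is a crossing. ∎

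## 5 Concluding remarks

Every sector with $m\ne0$ contains infinitely many cascades of double quasinormal frequencies. Each is produced by a single extremal mode crossing the cut. Near each cascade, the number of modes connected by real loops grows at least like $1/\kappa$.

Several questions remain open. Certifying the low-mass cascades of [3] requires a rigorous check of Definition 2.3 at one point in each case. The global form of adiabatic ergodicity proposed there, in which all Schwarzschild overtones of a sector lie in one orbit, would require control of the spectrum far from extremality. Finally, the sector $m=0$ is not covered, since Lemma 4.2(3) uses $m>0$.

## A The angular eigenvalue

**Lemma A.1.** *The eigenvalue $A_{\ell m}$ continues holomorphically, as a simple eigenvalue, to a sector $|\arg\gamma|<c$, $|\gamma|>C$. In any half-strip where $\operatorname{Im}\gamma$ is bounded and $\operatorname{Re}\gamma\to+\infty$,*
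$$
A_{\ell m}=(2(\ell-m)+1)\gamma+O(1).
$$

*Proof.* For real $\gamma\to+\infty$ and each fixed $\ell$, this is the classical prolate spheroidal expansion [7, §30.9].

Fix a large real $\gamma_1$. Let $T$ be the operator in (1.1) at $\gamma=\gamma_1$, and let $W=\gamma_1^2\cos^2\vartheta$, so that $0\le W\le T$. The circle $|\lambda-A_{\ell m}(\gamma_1^2)|=\gamma_1$ has distance at least $\gamma_1/2$ from the spectrum of $T$. On it,
$$
\|W^{1/2}(T-\lambda)^{-1}W^{1/2}\|\le\sup_{A\in\operatorname{spec}T}\frac{A}{|A-\lambda|}\le C_1,
$$
with $C_1$ independent of $\gamma_1$.

For $|\epsilon|<1/C_1$, the circle therefore stays in the resolvent set of $T+\epsilon W$, and encloses one simple eigenvalue, holomorphic in $\epsilon$. These continuations agree for real $\gamma$, hence on overlaps. They give $A_{\ell m}=O(|\gamma|)$ in a sector. Cauchy's estimate yields $dA_{\ell m}/d\gamma=O(1)$ in a smaller sector, and the expansion extends to half-strips. ∎

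## B WKB computations

*Proof of Lemma 4.2.* (1) Write $P^+=\max(P,0)$. By the definition of $N$ and $B$,
$$
I(t)=\lim_{\varepsilon\to0,\ T\to\infty}\Big(\int_{\varepsilon<|x|<T}\frac{\sqrt{P^+}}{x^2}\,dx-\frac4\varepsilon-2\tau T\Big).
$$
This expression is continuous for $t\ge0$. At $t=0$ we have $P=(x^2+2x+2)^2-x^2$. Replacing $\sqrt{P^+}$ by the larger function $x^2+2x+2$ makes the limit zero. Hence $I(0)<0$.

For large $t$, we split the integral into four parts.

- For $|x|\ge4$, we have $\sqrt P/x^2=\tau+\chi_0/x+O(\tau/x^2)$. Together with $-2\tau T$, this part contributes $O(\tau)$.
- For $|x|\le1/\tau$, we have $\sqrt P=2+2x+O(\tau^2x^2)$. Together with $-4/\varepsilon$, this part contributes $O(\tau)$.
- For $1/\tau\le|x|\le\frac12$, we have $\sqrt P\ge\sqrt t\,(1+x)|x|$. This part contributes at least $2\sqrt t\log(\tau/2)$.
- The remaining part is nonnegative.

Thus $I(t)\to+\infty$.

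(2) We have
$$
J=\int_{r_0}^0\frac{-P}{x^2\sqrt{-P}}\,dr,\qquad J_1=\int_{r_0}^0\frac{-P_0}{x^2\sqrt{-P}}\,dr .
$$
On $(r_0,0)$ we have $0<-P\le-P_0\le2|r|\le x^2/2$. By (4.2), $\int_{r_0}^0dr/\sqrt{-P}\le\pi$. The claim follows.

(3) At $\zeta=im/2$ we have $\operatorname{Im}P_1=m(r^4+r^2-2r)$, which is positive for $r<0$. ∎

*Proof of Lemma 4.3.* We use the Liouville–Green theorem in the following form [17, Chapter 6, Theorem 11.1]. Suppose that $\operatorname{Re}\int\sqrt Q$ is nondecreasing along a path which avoids the zeros of $Q$ and may start at a singular point. Suppose also that
$$
E=\int\big|Q^{-1/4}(Q^{-1/4})''\big|\,|dr|<\infty .
$$
Then there is a solution $Q^{-1/4}e^{\int\sqrt Q}(1+\epsilon)$ with $|\epsilon|,\,|Q^{-1/2}\epsilon'|\le e^E-1$ along the path.

Put $Q_0=P/x^4$. Call a path *progressive* if it avoids the zeros of $P$ and, for a continuous branch of the root, $|\arg(\sqrt{Q_0}\,dr)|\le\frac\pi2-c$ along it for some $c>0$. We call this the *increasing branch*. The paths below begin and end at $r=1$ or $r=\infty$, along the real axis.

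On such a path, (4.1) gives $Q=h^2Q_0(1+O(h^{-1}))$ uniformly. It also gives $E=O(h^{-1})$, because the integrand is $O(h^{-1}|x|)$ near $x=0$ and $O(h^{-1}|x|^{-3})$ near infinity. On compact subarcs, $\sqrt Q\,dr=\varphi+O(h^{-1})\,dr$. So the solution which decays at the initial end is a multiple of
$$
(2h)^{-1/2}Q_0^{-1/4}\,e^{\int\varphi}\,(1+O(h^{-1})),
$$
with logarithmic derivative $h\sqrt{Q_0}(1+O(h^{-1}))$.

We normalise $u,v,z,w$ by this formula on the real intervals $(0,1)$, $(1,\infty)$, $(1,\infty)$, $(-\infty,r_0)$, with lower limits of integration $0,2,2,r_0$, respectively. The form $\varphi$ is integrable at $0$ and $r_0$.

Now let a progressive path join the ends at which two solutions decay. The theorem applies from both ends, so their Wronskian is $\doteq\exp\int\varphi$. Here the integral runs from the first lower limit to the second, on the increasing branch. It remains to exhibit the paths. They can be chosen locally independent of $t$, which gives uniformity. Below, $T$ is large and $\varepsilon$ is small.

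*The Wronskian $b$.* The ray $(1,\infty)$ is progressive, so $b\doteq1$.

*The Wronskians $\beta_\pm$.* The polygonal path through $-\infty,-T,\pm iT,T,+\infty$ is progressive, since $\sqrt{Q_0}\to\tau$ at infinity. Hence $\beta_\pm\doteq e^{-B_\pm}$.

*The Wronskians $\alpha_\pm$.* In the variable $-1/x$, we have $\sqrt{Q_0}\,dr=(2+O(x))\,d(-1/x)$. We traverse the same polygonal path backwards in this variable. The increasing branch is the negative one, so $\alpha_\pm\doteq e^{-N_\pm}$.

*The Wronskians $d_\pm$.* For $r=iy$ with $y>0$, direct calculation gives
$$
(1+y^2)^4\operatorname{Re}(-Q_0)=y^2(1-y^2)\big[(3-y^2)^2+t(1+y^2)^2\big],
$$
$$
(1+y^2)^4\operatorname{Im}(-Q_0)=2y\big[2y^6-5y^4+8y^2-1+ty^2(1+y^2)^2\big].
$$
The first expression is positive for $y<1$, and the second for $y\ge1$. So $-Q_0$ avoids $(-\infty,0]$, and $\operatorname{Re}(i\sqrt{Q_0})$ has constant sign on the positive imaginary axis.

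Let $\Gamma_+$ consist of the following pieces:

1. the real segment from $1^-$ to $\varepsilon$;
2. the arc from $\varepsilon$ to $i\varepsilon$ which is straight in the variable $r^{3/2}$;
3. the polygonal path through $i\varepsilon,iT,T,+\infty$.

Start with the branch $\sqrt{Q_0}<0$ on $(0,1)$. Near zero, $\sqrt{Q_0}=-\sqrt{2r}\,(1+O(r))$. So the real part of $\int\sqrt{Q_0}\,dr$ increases on the first two pieces and at the start of the imaginary segment, and hence on all of that segment.

At $iT$, the number $-Q_0$ is close to $-\tau^2$ and has positive imaginary part. Since $\operatorname{Re}(i\sqrt{Q_0})>0$, this forces $\sqrt{Q_0}\approx+\tau$. The rest of the path is therefore progressive too. The same holds for the mirror image $\Gamma_-$.

Let $D_\pm$ be the integral of $\varphi$ from $2$ to $0$, backwards along the outer part of $\Gamma_\pm$, starting with the positive branch. We have shown that $d_\pm\doteq e^{-D_\pm}$.

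The only zero of $P$ in the open left half-plane is $r_0$. On the upper and lower sides of $(r_0,0)$, the branch continued from $r<r_0$ is $\sqrt P=\mp i\sqrt{-P}$. Deforming the contour gives $B_\pm=D_\pm\pm i\mathcal J$, which is the stated formula for $d_\pm$.

*The Wronskian $\sigma$.* Follow $\Gamma_+$ backwards from $+\infty$ to $i\varepsilon$, cross to $-i\varepsilon$ through the left half-plane, and follow $\Gamma_-$ to $+\infty$. For the middle part, take the polygonal path in the variable $(r/\varepsilon)^{3/2}$ with vertices
$$
e^{3\pi i/4},\quad-\tfrac12,\quad-\tfrac i2,\quad\tfrac12,\quad e^{9\pi i/4}.
$$
Along it the argument increases from $3\pi/4$ to $9\pi/4$. The real part of $r^{3/2}$ increases strictly on this path and on the two adjoining imaginary segments. Thus the whole path is progressive, and
$$
\sigma\doteq e^{-D_+-D_-}=e^{-B_+-B_-}.\qquad ∎
$$

## References

1. Castro A., Lapan J.M., Maloney A., Rodriguez M.J., Black hole scattering from monodromy, *Classical Quantum Gravity* **30** (2013), 165005.
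2. Cavalcante J.P., Richartz M., Carneiro da Cunha B., Exceptional point and hysteresis in perturbations of Kerr black holes, arXiv:2407.20850.
3. Cavalcante J.P., Richartz M., Carneiro da Cunha B., Ergodic hysteresis of the Kerr black hole spectrum, arXiv:2511.16640.
4. Cavalcante J.P., Richartz M., Exceptional lines in the Kerr–Newman black hole spectrum, arXiv:2607.09878.
5. Corless R.M., Gonnet G.H., Hare D.E.G., Jeffrey D.J., Knuth D.E., On the Lambert $W$ function, *Adv. Comput. Math.* **5** (1996), 329–359.
6. Detweiler S., Black holes and gravitational waves. III. The resonant frequencies of rotating holes, *Astrophys. J.* **239** (1980), 292–295.
7. NIST Digital Library of Mathematical Functions, https://dlmf.nist.gov.
8. Glutsyuk A.A., Stokes operators via limit monodromy of generic perturbation, *J. Dynam. Control Systems* **5** (1999), 101–135.
9. Hatsuda Y., Shiga T., Exact WKB and quantum periods for extremal black hole quasinormal modes, arXiv:2605.01321.
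10. Iwaki K., Nakanishi T., Exact WKB analysis and cluster algebras, *J. Phys. A* **47** (2014), 474009.
11. Joykutty J., Existence of zero-damped quasinormal frequencies for nearly extremal black holes, arXiv:2112.05669.
12. Keshet U., Hod S., Analytic study of rotating black-hole quasinormal modes, *Phys. Rev. D* **76** (2007), 061501.
13. Lambert C., Rousseau C., The Stokes phenomenon in the confluence of the hypergeometric equation using Riccati equation, *J. Differential Equations* **244** (2008), 2641–2664.
14. Leaver E.W., An analytic representation for the quasi-normal modes of Kerr black holes, *Proc. Roy. Soc. London Ser. A* **402** (1985), 285–298.
15. Motl L., Neitzke A., Asymptotic black hole quasinormal frequencies, *Adv. Theor. Math. Phys.* **7** (2003), 307–330.
16. Motohashi H., Resonant excitation of quasinormal modes of black holes, arXiv:2407.15191.
17. Olver F.W.J., *Asymptotics and Special Functions*, Academic Press, New York, 1974.
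18. Yang H., Zimmerman A., Zenginoğlu A., Zhang F., Berti E., Chen Y., Quasinormal modes of nearly extremal Kerr spacetimes: spectrum bifurcation and power-law ringdown, *Phys. Rev. D* **88** (2013), 044047.
19. Zhang Z.-X., Lan C., Wang Y., Identifying exceptional points in black hole ringdowns, arXiv:2610.01416.
20. Quasinormal modes of Reissner–Nordström and Kerr–Newman black holes: interplay between Matsubara frequency and algebraically special frequency, arXiv:2612.23784.
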